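# A short proof that smoothing kernels along a singular foliation form an ideal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Androulidakis, Mohsen and Yuncken attached a convolution algebra of fibred distributions to every singular foliation. They proved that the smooth densities form a one-sided ideal, and that the properly supported ones form a two-sided ideal among transverse distributions. We prove this directly from the definition of a bisubmersion. A composition $U\circ V$ has local coordinates in which the variables along the range fibres of $U$ affect neither range nor source. Integrating out these variables turns the product of a distribution and a smooth density into a smooth density. No structure theory of bisubmersions is used.

## 1. Introduction

Let $(M,\mathcal F)$ be a singular foliation. Androulidakis, Mohsen and Yuncken [AMY] define convolution algebras $\mathcal E'_r(\mathcal F)$ and $\mathcal E'_s(\mathcal F)$ of distributions fibred over the range and source maps. These contain subspaces $C^\infty_r(\mathcal F)$ and $C^\infty_s(\mathcal F)$ of smooth densities. Inside $\mathcal E'_r(\mathcal F)$ lie also the transverse distributions $\mathcal E'_{r,s}(\mathcal F)$ and the properly supported smooth densities $C^\infty_{\mathrm p}(\mathcal F)$. Section 2 recalls the definitions. Their main result is the following.

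**Theorem** ([AMY, Theorem 6.3 and Proposition 7.6]).

(a) $\mathcal E'_r(\mathcal F)*C^\infty_r(\mathcal F)\subseteq C^\infty_r(\mathcal F)$.

(b) $C^\infty_s(\mathcal F)*\mathcal E'_s(\mathcal F)\subseteq C^\infty_s(\mathcal F)$.

(c) $\mathcal E'_{r,s}(\mathcal F)$ is a subalgebra of $\mathcal E'_r(\mathcal F)$, and $C^\infty_{\mathrm p}(\mathcal F)$ is a two-sided ideal in $\mathcal E'_{r,s}(\mathcal F)$.

In [AMY], (a) and (b) are phrased as "right ideal" and "left ideal". The inclusions above are the ones proved there, and the order of the factors cannot be reversed (Section 4).

**Previous results.** For Lie groupoids the theorem is due to Lescure, Manchon and Vassout [LMV]; see also [vEY, §2]. For singular foliations, Androulidakis and Skandalis [AS2] showed that pseudodifferential kernels define multipliers of the image of the smooth convolution algebra in the foliation $C^*$-algebra.

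The only proof of the general theorem that I know of is the one in [AMY, §6]. It has four stages.

1. On a minimal path-holonomy bisubmersion, it changes variables using a local multiplication $U'\circ U'\to U$ supplied by [AS2, Proposition 2.7].
2. It transfers the result to neighbourhoods of identity bisections. This uses the local comparison theorem [AS1, Proposition 2.10], a lifting lemma for distributions and a case distinction.
3. It reaches arbitrary points by developing left and right translation of bisubmersions and distributions by bisections.
4. It glues with two successive partitions of unity, the second depending on the first.

**What is new.** We replace stages 1–3 by one flow-box chart, valid at every point of every composition (Lemma 1), and one integral (Lemma 3). The proof uses no path-holonomy or minimal bisubmersions, bisections, local multiplication, comparison theorem or translations.

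The gluing (Lemma 2) uses a single partition of unity and treats $r$ and $s$ alike. It therefore also supplies the proper supports and the passage between $r$-fibred and $s$-fibred classes needed for (c).

We assume no lemma of [AMY]. Beyond the definitions and elementary distribution theory, we need only flows of vector fields and the inverse function theorem. As a by-product, a product of kernels on $U$ and $V$ as in (a) has a smooth representative on $U\circ V$ itself, supported in any given neighbourhood of the original support (Section 4).

**Sources of the ideas.** Trivialising a submersion by lifted vector fields is Ehresmann's classical argument. Lifting elements of $\mathcal F$ to a bisubmersion and integrating the lifts comes from [AS1, §2]. The vector fields we construct are *bi-vertical* in the terminology of [LLR, Definition 2.4.1]. For a local Lie groupoid, their analogues are the fields tangent to the fibres of multiplication, as used in [TZ, §2.1]. Our chart plays the role of the substitution $(g,h)\mapsto(g,gh)$. Obtaining smoothness by pushing forward a transverse distribution goes back to [AS2, §1.2.1] and [LMV].

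## 2. Definitions

Manifolds are Hausdorff and second countable. The letter $q$ stands for either $r$ or $s$.

### Bisubmersions

A singular foliation $\mathcal F$ is a locally finitely generated, involutive $C^\infty(M)$-module of compactly supported vector fields on $M$. A *bisubmersion* [AS1] is a manifold $U$ with submersions $r,s:U\to M$ such that
$$
q^{-1}\mathcal F=C_c^\infty(U;\ker dr)+C_c^\infty(U;\ker ds)\qquad(q=r,s).
$$
Here $q^{-1}\mathcal F$ consists of the compactly supported vector fields $\eta$ for which $dq(\eta)$ is a finite sum $\sum_k f_k\,(X_k\circ q)$, with $f_k\in C_c^\infty(U)$ and $X_k\in\mathcal F$.

We use the local form of this axiom. For both orderings $(q,q')$ of $(r,s)$:

- **(B1)** If $\eta$ is a local vector field with $dq'(\eta)=0$, then locally $dq(\eta)=\sum_k f_k\,(X_k\circ q)$, a finite sum with $f_k$ smooth and $X_k\in\mathcal F$.
- **(B2)** If $X\in\mathcal F$, then near each point of $U$ there is a vector field $Y$ with $dq(Y)=X\circ q$ and $dq'(Y)=0$.

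Up to cut-offs and partitions of unity, (B1) is the inclusion $\supseteq$ in the axiom and (B2) is the inclusion $\subseteq$. To get $Y$ from $\subseteq$, lift $X$ through $q$ and discard the summand in $\ker dq$. Conversely, if $dq(\eta)=\sum f_k\,(X_k\circ q)$ and the $Y_k$ are given by (B2), then $\eta-\sum f_kY_k$ lies in $\ker dq$.

A *morphism* of bisubmersions is a smooth map commuting with $r$ and $s$. The *composition* of $U$ and $V$ is the bisubmersion
$$
U\circ V=\{(u,v)\in U\times V: s(u)=r(v)\},\qquad r(u,v)=r(u),\quad s(u,v)=s(v).
$$

Fix a maximal atlas $\mathcal U$; in [AMY] it is the maximal path-holonomy atlas. We use only two of its defining properties. It is closed under composition, and it contains every bisubmersion that has a morphism to one of its members.

### Fibred distributions

Let $\mathcal E'_q(U)$ be the space of continuous linear maps $a:C^\infty(U)\to C^\infty(M)$ such that $a(\phi\cdot q^*f)=f\,a(\phi)$ for $f\in C^\infty(M)$. Such a map is a smooth family of compactly supported distributions $a_x$ on the fibres,
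$$
a(\phi)(x)=\langle a_x,\phi|_{q^{-1}(x)}\rangle,
$$
and $q$ is proper on $\operatorname{supp}a$ (see [LMV, §2]). We call $a$ *smooth* if it is integration against a smooth density along the fibres of $q$. A morphism $\pi$ acts by $(\pi_*a)(\phi)=a(\pi^*\phi)$.

For $a\in\mathcal E'_q(U)$ and $b\in\mathcal E'_q(V)$, the convolution $a*b\in\mathcal E'_q(U\circ V)$ is
$$
(a*b)(\phi)=
\begin{cases}
a\big(u\mapsto\langle b_{s(u)},\phi(u,\cdot)\rangle\big), & q=r,\\[2pt]
b\big(v\mapsto\langle a_{r(v)},\phi(\cdot,v)\rangle\big), & q=s.
\end{cases}
\tag{1}
$$
Its support lies in $\operatorname{supp}a\times\operatorname{supp}b$. The two formulas are mirror images: exchange $r$ with $s$ and reverse the order of the factors.

### The algebras

Consider sums $\sum_i a_i$ with $a_i\in\mathcal E'_q(U_i)$ and $U_i\in\mathcal U$, where terms on the same bisubmersion are added and the sum is otherwise formal. Such a sum is *$q$-locally finite* if each compact subset of $M$ meets only finitely many of the sets $q(\operatorname{supp}a_i)$.

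These sums form an algebra under termwise convolution. To check local finiteness of a product for $q=r$, let $K\subseteq M$ be compact. Then $K'=\bigcup_i s(\operatorname{supp}a_i\cap r^{-1}K)$ is compact. The set $r(\operatorname{supp}(a_i*b_j))$ can meet $K$ only if $r(\operatorname{supp}a_i)$ meets $K$ and $r(\operatorname{supp}b_j)$ meets $K'$.

The algebra $\mathcal E'_q(\mathcal F)$ is the quotient by the closed ideal generated by the elements $a-\pi_*a$, where $\pi$ is a morphism. In the topology used, a locally finite sum is the limit of its partial sums. We need only the following consequence.

- **(N)** Pushing each term of a $q$-locally finite sum forward along a morphism does not change the class of the sum in $\mathcal E'_q(\mathcal F)$.

The subspace $C_q^\infty(\mathcal F)$ consists of the classes of sums of smooth terms.

### Transverse distributions

Fix a positive smooth density $\mu$ on $M$. Each $a\in\mathcal E'_q(U)$ gives an ordinary distribution
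$$
\mu\circ a:\ \phi\longmapsto\int_M a(\phi)\,\mu,\qquad\phi\in C_c^\infty(U).
$$
This distribution determines $a$ and has the same support. It is a smooth density exactly when $a$ is smooth, because multiplication by $q^*\mu$ identifies fibre densities with densities on $U$.

An element $a\in\mathcal E'_r(U)$ is *transverse* if $\mu\circ a=\mu\circ\tilde a$ for some $\tilde a\in\mathcal E'_s(U)$. Thus a smooth $a$ is transverse exactly when it is *properly supported*, meaning that both $r$ and $s$ are proper on its support.

The space $\mathcal E'_{r,s}(\mathcal F)\subseteq\mathcal E'_r(\mathcal F)$ consists of the classes of locally finite sums of transverse terms. Its subspace $C^\infty_{\mathrm p}(\mathcal F)$ consists of the classes of such sums with smooth terms. Here "locally finite" may be required for both $r$ and $s$, or for $r$ alone. The proof works with either convention.

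## 3. Proof of the theorem

A *box* in a bisubmersion $W$ is an open subset identified with a product $B\times Z$, where $B$ is an open ball about $0$ in $\mathbb R^m$, such that $r$ and $s$ do not depend on the $B$ variable.

The slice $Z=\{0\}\times Z$ of a box is a bisubmersion. Indeed, $r$ and $s$ restrict to submersions on it. Condition (B1) follows by extending $\eta$ constantly along $B$. Condition (B2) follows by restricting $Y$ to $Z$ and discarding its $B$ component. The inclusion $Z\to W$ and the projection $B\times Z\to Z$ are morphisms.

### The chart

**Lemma 1.** *Let $W=U\circ V$ and let $p:W\to U$ be the projection. Every point of $W$ lies in a box with coordinates $t$ on $B$ and $(x,y)$ on $Z$ such that, in suitable charts of $U$ and $M$,*
$$
p(t,x,y)=(t,x),\qquad r(t,x,y)=x.
$$

*Proof.* Let $w=(u_0,v_0)\in W$. Choose coordinates $(t,x)$ on $U$ near $u_0$ with $r(t,x)=x$ and $t(u_0)=0$. By (B1) for $U$, near $u_0$ we have
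$$
ds(\partial_{t_j})=\sum_k f_{jk}\,(X_k\circ s),\qquad X_k\in\mathcal F.
$$
By (B2) for $V$, near $v_0$ there are vector fields $Y_k$ with $dr(Y_k)=X_k\circ r$ and $ds(Y_k)=0$. Put
$$
\xi_j(u,v)=\Big(\partial_{t_j},\ \sum_k f_{jk}(u)\,Y_k(v)\Big).
$$
At a point of $W$, $ds$ of the first component equals $dr$ of the second. So $\xi_j$ is tangent to $W$. As a vector field on $W$ it satisfies
$$
dp(\xi_j)=\partial_{t_j},\qquad dr(\xi_j)=0,\qquad ds(\xi_j)=0.
\tag{2}
$$

Since $p$ is a submersion, $Z=p^{-1}\{t=0\}$ is a submanifold, and $x$ extends to coordinates $(x,y)$ on $Z$ near $w$. Define, by a time-one flow,
$$
\Phi(t,z)=\exp\Big(\sum_j t_j\xi_j\Big)(z),\qquad z\in Z.
$$
By (2), the vectors $\xi_j(w)$ form a basis of a complement of $T_wZ$. Hence $\Phi$ is a diffeomorphism near $(0,w)$. Again by (2), $p\circ\Phi(t,x,y)=(t,x)$, and $r\circ\Phi$ and $s\circ\Phi$ do not depend on $t$. Restricting $\Phi$ to a small product neighbourhood gives the box. ∎

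### Integrating out the $t$ variables

Suppose $W\in\mathcal U$ is covered by boxes. Choose countably many of them, $W_n=B_n\times Z_n$, with repetitions allowed, and a locally finite partition of unity $\chi_n\in C_c^\infty(W_n)$ on $W$. Let $\pi_n:W_n\to Z_n$ be the projections.

The disjoint unions $\widehat W=\coprod W_n$ and $Z=\coprod Z_n$ are bisubmersions with morphisms to $W$, so they belong to $\mathcal U$. For either $q$ and any $c\in\mathcal E'_q(W)$, put
$$
c^\flat(\phi)=c\Big(\sum_n\chi_n\,\pi_n^*\phi\Big),\qquad\phi\in C^\infty(Z).
$$

**Lemma 2.** *We have $c^\flat\in\mathcal E'_q(Z)$, and the following hold.*

(i) *Replacing each term $c$ of a $q$-locally finite sum by such a $c^\flat$ preserves its class in $\mathcal E'_q(\mathcal F)$. It also preserves $r$-local finiteness and $s$-local finiteness.*

(ii) *If $c\in\mathcal E'_r(W)$ and $\tilde c\in\mathcal E'_s(W)$ satisfy $\mu\circ c=\mu\circ\tilde c$, then $\mu\circ c^\flat=\mu\circ\tilde c^{\,\flat}$.*

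*Proof.* The map $\psi\mapsto\sum_n\chi_n\,\psi|_{W_n}$ from $C^\infty(\widehat W)$ to $C^\infty(W)$ is continuous and commutes with multiplication by $q^*f$. Composing it with $c$ gives an element $\hat c\in\mathcal E'_q(\widehat W)$. For the morphisms $\iota:\widehat W\to W$ and $\pi:\widehat W\to Z$ given by the inclusions and the projections,
$$
\iota_*\hat c=c,\qquad \pi_*\hat c=c^\flat.
$$
The sets $K_n=\operatorname{supp}\chi_n\cap\operatorname{supp}c$ are compact. The supports of $\hat c$ and $c^\flat$ lie in $\coprod K_n$ and $\coprod\pi_n(K_n)$ respectively. Their images under $r$ and under $s$ therefore lie in those of $\operatorname{supp}c$. So local finiteness is preserved, and (i) follows from (N).

For (ii), note that $\sum_n\chi_n\,\pi_n^*\phi$ has compact support whenever $\phi$ does, and apply the hypothesis to this function. ∎

**Lemma 3.** *Let $U,V\in\mathcal U$, and define $\flat$ on $U\circ V$ using the boxes of Lemma 1. If $a\in\mathcal E'_r(U)$ is arbitrary and $b\in\mathcal E'_r(V)$ is smooth, then $(a*b)^\flat$ is smooth.*

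*Proof.* We check this on each $Z_n$. The fibre $p^{-1}(u)=\{u\}\times r^{-1}(s(u))$ carries the density $b_{s(u)}$. Together these form a smooth density along the fibres of $p$. In the coordinates of Lemma 1, its product with $\chi_n$ is $\beta(t,x,y)\,|dy|$, with $\beta\in C_c^\infty(W_n)$. By (1), for $\phi\in C_c^\infty(Z_n)$,
$$
(a*b)^\flat(\phi)(x)
=\Big\langle a_x,\ t\mapsto\int\beta(t,x,y)\,\phi(x,y)\,dy\Big\rangle
=\int\gamma_n(x,y)\,\phi(x,y)\,dy,
$$
where
$$
\gamma_n(x,y)=a\big(\beta(\cdot,\cdot,y)\big)(x).
$$
After extension by zero, $y\mapsto\beta(\cdot,\cdot,y)$ is a smooth, compactly supported map into $C^\infty(U)$. The map $a:C^\infty(U)\to C^\infty(M)$ is continuous and linear. This justifies moving $a$ inside the integral, and it shows that $\gamma_n$ is smooth in $(x,y)$. ∎

### Proof of (a) and (b)

Let $\sum a_i$ and $\sum b_j$ be $r$-locally finite, with every $b_j$ smooth. By Lemma 2(i), their product has the same class as $\sum_{i,j}(a_i*b_j)^\flat$. By Lemma 3, every term of this sum is smooth. This proves (a).

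Now exchange $r$ with $s$ and reverse the order of the factors. Lemmas 1 and 3 then give a second cover of $U\circ V$ by boxes, which we call the *mirror boxes*. For these, $(a*b)^\flat$ is smooth whenever $a\in\mathcal E'_s(U)$ is smooth and $b\in\mathcal E'_s(V)$ is arbitrary. With Lemma 2(i), this proves (b). ∎

### Proof of (c)

Let $a\in\mathcal E'_r(U)$ and $b\in\mathcal E'_r(V)$ be transverse. Put $c=a*b$ and $\tilde c=\tilde a*\tilde b$. We first verify the Fubini identity $\mu\circ c=\mu\circ\tilde c$ (compare [AMY, Lemma 7.3]). For $\phi\in C_c^\infty(U)$ and $\psi\in C_c^\infty(V)$,
$$
\int_M a\big(\phi\cdot s^*b(\psi)\big)\,\mu
=\int_M\tilde a(\phi)\,b(\psi)\,\mu
=\int_M\tilde b\big(\psi\cdot r^*\tilde a(\phi)\big)\,\mu .
$$
The first equality uses $\mu\circ a=\mu\circ\tilde a$, and the second uses $\mu\circ b=\mu\circ\tilde b$. The outer terms are the values of $\mu\circ c$ and $\mu\circ\tilde c$ on $\phi\otimes\psi$. These functions span a dense subspace of $C_c^\infty(U\circ V)$, because $U\circ V$ is a closed submanifold of $U\times V$. This proves the identity. Hence $c$ is transverse, and $\mathcal E'_{r,s}(\mathcal F)$ is a subalgebra.

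By Lemma 2(ii), $\mu\circ c^\flat=\mu\circ\tilde c^{\,\flat}$ for any choice of boxes. In particular, $c^\flat$ is transverse.

- If $b$ is smooth, use the boxes of Lemma 1. Then $c^\flat$ is smooth by Lemma 3.
- If $a$ is smooth, so is $\tilde a$. Use the mirror boxes. Then $\tilde c^{\,\flat}$ is smooth, and hence so is $c^\flat$.

In both cases $c^\flat$ is smooth and transverse. Applying Lemma 2(i), with $q=r$, to the terms of a product of two locally finite sums proves (c). ∎

## 4. Complements

Nothing in this section is needed for the proof above.

### A smooth representative on the same bisubmersion

**Corollary.** *Let $a,b$ be as in Lemma 3, and let $N$ be an open neighbourhood of $\operatorname{supp}(a*b)$ in $U\circ V$. Then $a*b$ has the same class as a smooth element of $\mathcal E'_r(U\circ V)$ supported in $N$.*

*Proof.* Put $c=a*b$. Choose the boxes so small that each is contained in $N$ or disjoint from $\operatorname{supp}c$. Choose $\rho_n\in C_c^\infty(B_n)$ of integral $1$, and set
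$$
e_n=\rho_n(t)\,\gamma_n(x,y)\,|dt\,dy|\quad\text{on }W_n.
$$
Each $e_n$ has compact support in $N$, and $r(\operatorname{supp}e_n)\subseteq r(K_n)$. Since $r$ is proper on $\operatorname{supp}c$, a compact subset of $M$ meets only finitely many $r(K_n)$. So the $e_n$ define an element $e\in\mathcal E'_r(\widehat W)$, and $\iota_*e=\sum e_n$ is smooth and supported in $N$. Finally, $\pi_*e=c^\flat$, so $\iota_*e$ and $c$ have the same class. ∎

### The representation on functions

The other theorem of [AMY], their Theorem 5.2, says that $\operatorname{Op}(a)f=a(s^*f)$ defines a continuous representation of $\mathcal E'_r(\mathcal F)$ on $C^\infty(M)$. We recall their short argument, since the example below uses it.

Formula (1) gives $\operatorname{Op}(a*b)=\operatorname{Op}(a)\operatorname{Op}(b)$. The identity $s\circ\pi=s$ gives $\operatorname{Op}(\pi_*a)=\operatorname{Op}(a)$. The map $\operatorname{Op}$ is continuous on each $\mathcal E'_r(U)$ and extends to $r$-locally finite sums. Convergence of such sums means termwise convergence with uniform local finiteness, so the extension is continuous. It therefore descends to the quotient.

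### The order of the factors

Let $M=\mathbb R/\mathbb Z$ and let $\mathcal F$ consist of all vector fields. Take the pair groupoid $U=M\times M$, with $r(x,y)=x$ and $s(x,y)=y$. Define
$$
a(\phi)(x)=\phi(x,0),\qquad b(\phi)(x)=\int_M\phi(x,y)\,dy.
$$
Then $b$ is smooth and $(\operatorname{Op}(b*a)f)(x)=f(0)$.

By (B2), on any bisubmersion of this foliation $s$ restricts to a submersion on each $r$-fibre. So for $c\in C_r^\infty(\mathcal F)$, the functional $f\mapsto(\operatorname{Op}(c)f)(x)$ is integration against a smooth density on $M$. It follows that $b*a\notin C_r^\infty(\mathcal F)$. Thus the order in (a) cannot be reversed, and by symmetry neither can the order in (b).

By (c), the same example shows that $a\notin\mathcal E'_{r,s}(\mathcal F)$, although $a$ is a limit of smooth kernels. The words "closed subalgebra" in [AMY, Proposition 7.6] must therefore be read as "closed under convolution", which is what is proved there and in (c).
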